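\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\m}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{SIMPLE EXCHANGE RINGS AND STRONGLY EXCHANGE RINGS ARE CLEAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a ring is clean if it is the sum of an idempotent and a unit. We prove that an element $a$ of an exchange ring $R$ is clean unless there is a maximal ideal $\m$ such that $R/\m$ is a division ring or $a+\m$ is central. No cancellation hypothesis on projective modules is needed. In particular, every simple exchange ring is clean. The criterion behind this result also shows that every right strongly exchange ring is clean, which answers a question of Cort\'es-Izurdiaga and Guil Asensio. We settle their two questions on continuity as well: in particular, a strongly exchange ring need not be continuous modulo its Jacobson radical.
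\end{abstract}

\maketitle

\section{Introduction and notation}

Exchange rings come from the work of Crawley and J\'onsson \cite{CJ} and Warfield \cite{Warfield} on direct sum decompositions. They are the rings $R$ in which, for each $a\in R$, some idempotent $e$ satisfies $e\in aR$ and $1-e\in(1-a)R$; the condition is left-right symmetric. In 1977, Nicholson \cite{Nicholson} called a ring \emph{clean} if each of its elements is the sum of an idempotent and a unit. He proved that clean rings are exchange rings, and that the converse holds when all idempotents are central. The converse fails in general: Camillo and Yu \cite{CY} observed that a von Neumann regular ring constructed by Bergman \cite[Example 1]{Handelman} is not clean. \v{S}ter \cite{Ster} later related such failures to the problem of lifting units modulo an ideal.

It has therefore been a basic problem to decide which exchange rings are clean. Positive answers are known for unit-regular rings \cite{CY,CK}, for endomorphism rings of continuous modules \cite{CKLNZ} and, very recently, for unital $C^*$-algebras of real rank zero \cite{CMY}. These proofs depend on cancellation, on a form of injectivity and on positivity, respectively. To our knowledge, the problem was open even for simple von Neumann regular rings.

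Cort\'es-Izurdiaga and Guil Asensio \cite{CG} introduced \emph{right strongly exchange rings} through a condition on descending chains of coprime pairs. This class contains the local, the left cotorsion and the left continuous rings, and its members are semiregular. They asked whether all these rings are clean \cite[Question 4.15]{CG}. They also asked whether they are left continuous modulo the radical, and whether left continuous rings satisfy the stronger condition in which chains are replaced by directed systems \cite[Remark 4.4]{CG}.

Our main result applies to all exchange rings. Call $a\in R$ \emph{scalar modulo} a maximal two-sided ideal $\m$ if $R/\m$ is a division ring or $a+\m$ is central in $R/\m$. We prove that \emph{an element of an exchange ring which is not scalar modulo any maximal ideal is clean} (Theorem \ref{t:main}). Hence \emph{every simple exchange ring is clean} (Corollary \ref{c:simple}). In a von Neumann regular algebra over a field, a non-clean element must even become a \emph{transcendental} scalar in some simple factor (Theorem \ref{t:regular}), which is what happens in Bergman's ring. None of these results assumes a cancellation property, such as the separativity of \cite{AGOP}.

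The paper is organized as follows. In Section 2 we show that an endomorphism is always clean up to a pair of defect modules $K$ and $C$, and that it is clean if $K\cong C$. These modules are stably isomorphic, but in general we cannot cancel. The key point is Proposition \ref{p:recycling}: by treating small direct summands one at a time, we can arrange that \emph{a single copy} of any given generator $P$ suffices to make them isomorphic. In Section 3 we show that an endomorphism $a$ supplies this copy itself whenever it moves $P$ off itself. The resulting criterion, Theorem \ref{t:criterion}, yields the above results in Section 4.

Section 5 answers the three questions quoted from \cite{CG}. Right strongly exchange rings are clean (Theorem \ref{t:strongly}). They need not be left continuous modulo the radical, even if they are Boolean (Theorem \ref{t:boolean}). Left continuous rings do satisfy the condition on directed systems (Proposition \ref{p:systems}).

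Several of our tools have earlier sources. Bordered matrices are used in spectral theory under the name of Grushin problems \cite{SZ}. Lemma \ref{l:schur} adapts the Schur complement argument of Han and Nicholson \cite{HN}. The freedom to change the off-diagonal corner of an idempotent is also exploited in \cite{CMY}, and Zorn's lemma is used to produce clean decompositions in \cite{CKLNZ}.

All rings have an identity, and $J(R)$ is the Jacobson radical of $R$. Modules are right modules and morphisms act on the left, so that $R=\End(R_R)$. We write $\add P$ for the class of modules isomorphic to direct summands of finite direct sums of copies of $P$. Given a decomposition $M=N\oplus N'$, the \emph{compression} of $a\in\End(M)$ to $N$ is the restriction of $a$ to $N$ followed by the projection onto $N$.

We use the following standard facts about an exchange ring $R$ (see \cite{CJ,Warfield,Nicholson}).
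\begin{enumerate}
\item[(E1)] Every finitely generated projective module $L$ has the finite exchange property: if $L$ is a direct summand of $M_1\oplus\dots\oplus M_n$, then this module equals $L\oplus M_1'\oplus\dots\oplus M_n'$ for some $M_i'\leq M_i$. Moreover, $\End(L)$ is an exchange ring.
\item[(E2)] Factor rings of $R$ are exchange rings, and idempotents lift modulo every ideal.
\item[(E3)] Every one-sided ideal not contained in $J(R)$ contains a non-zero idempotent.
\end{enumerate}
In Sections 2 and 3, $R$ is an exchange ring and all modules are finitely generated projective.

\section{Borderings. Basic properties}

\begin{definition}
Let $a\in\End(M)$. A bordering of $a$ of type $(K,C)$ consists of an idempotent $e\in\End(M)$ and morphisms $\iota:C\to M$ and $\rho:M\to K$ such that $e\iota=\iota$, $\rho e=0$ and
\[
\mathcal B=\begin{pmatrix}a-e&\iota\\ \rho&0\end{pmatrix}:M\oplus C\longrightarrow M\oplus K
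\]
is an isomorphism.
\end{definition}

Note that the type of a bordering satisfies $M\oplus C\cong M\oplus K$. A clean decomposition of $a$ is the same thing as a bordering of type $(0,0)$.

\begin{lemma}\label{l:balanced}
If $a$ has a bordering of type $(K,C)$ with $K\cong C$, then $a$ is clean.
\end{lemma}

\begin{proof}
Write $\mathcal B^{-1}=\left(\begin{smallmatrix}G&G_+\\ G_-&H\end{smallmatrix}\right)$, where $H:K\to C$. From $\mathcal B^{-1}\mathcal B=1$ we get $G_-\iota=1_C$. Choose an isomorphism $\theta:K\to C$, and set $y=\theta-H$ and $e'=e+\iota y\rho$. As $e\iota=\iota$, $\rho e=0$ and $\rho\iota=0$, the endomorphism $e'$ is idempotent. The matrix
\[
\mathcal B'=\begin{pmatrix}a-e'&\iota\\ \rho&0\end{pmatrix}
=\begin{pmatrix}1&-\iota y\\0&1\end{pmatrix}\mathcal B
\]
is invertible, and the lower right entry of its inverse is $G_-\iota y+H=\theta$. The Schur complement of this invertible entry is an inverse of the upper left entry $a-e'$ of $\mathcal B'$.
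\end{proof}

\begin{lemma}\label{l:existence}
Every $a\in\End(M)$ has a bordering.
\end{lemma}

\begin{proof}
Since $\End(M)$ is an exchange ring, $M=A'\oplus B'$ with $A'\leq(1-a)M$ and $B'\leq aM$. Choose $\sigma:A'\to M$ such that $(1-a)\sigma$ is the inclusion, and set $A=\sigma(A')$. Then $\sigma$ is a split monomorphism, so $M=A\oplus Q$ for some $Q$. Also, $1-a$ maps $A$ isomorphically onto $A'$.

The morphism $M\to M/A'$ induced by $a$ is onto, so its kernel $L$ is a direct summand. By (E1), $M=L\oplus C\oplus B$ with $C\leq A$ and $B\leq Q$. Thus $a$ induces an isomorphism $B\oplus C\to M/A'$, and therefore
\begin{equation}\label{e:bijection}
A\oplus(B\oplus C)\longrightarrow M,\qquad (x,z)\longmapsto(a-1)x+az,
\end{equation}
is an isomorphism from the external direct sum.

Write $Q=B\oplus K$, so that $M=A\oplus B\oplus K$. Let $e$ and $\rho$ be the projections onto $A$ and $K$, and let $\iota$ be the inclusion of $C$. Then $e\iota=\iota$ and $\rho e=0$. As $\rho$ is onto with kernel $A\oplus B$, the matrix $\mathcal B$ is invertible provided that
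\[
A\oplus B\oplus C\longrightarrow M,\qquad (x,b,c)\longmapsto (a-1)x+ab+c,
\]
is bijective. Now $(a-1)x+ab+c=(a-1)(x-c)+a(b+c)$. So this map is the bijection $(x,b,c)\mapsto(x-c,b+c)$ followed by \eqref{e:bijection}.
\end{proof}

\begin{lemma}\label{l:schur}
Let $M=W\oplus N$ and $a=(a_{ij})\in\End(M)$. Take a bordering of $a_{11}\in\End(W)$ of type $(K,C)$, with matrix $\mathcal B$, and let $G\in\End(W)$ be the upper left entry of $\mathcal B^{-1}$. If
\[
s=a_{22}-a_{21}Ga_{12}\in\End(N)
\]
has a bordering of type $(K',C')$, then $a$ has a bordering of type $(K\oplus K',C\oplus C')$.
\end{lemma}

\begin{proof}
Let $(e,\iota,\rho)$ and $(e',\iota',\rho')$ be the two borderings, and form their direct sum. After reordering rows and columns, the matrix that we must invert is
\[
\left(\begin{array}{cc|cc}
a_{11}-e&\iota&a_{12}&0\\
\rho&0&0&0\\ \hline
a_{21}&0&a_{22}-e'&\iota'\\
0&0&\rho'&0
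\end{array}\right).
\]
Its upper left block is $\mathcal B$. The Schur complement of this block is $\left(\begin{smallmatrix}s-e'&\iota'\\ \rho'&0\end{smallmatrix}\right)$, which is invertible.
\end{proof}

If $Y\in\add P$, any bordering of an endomorphism of $Y$ satisfies $P^n\oplus K\cong P^n\oplus C$ for some $n$. The next result, which replaces cancellation in this paper, says that a well chosen bordering does so with $n=1$.

\begin{proposition}\label{p:recycling}
Let $Y\in\add P$. Every $a\in\End(Y)$ has a bordering of type $(K,C)$ with $P\oplus K\cong P\oplus C$.
\end{proposition}

\begin{proof}
Apply (E1) to a copy of $Y$ which is a direct summand of $P^n$. We obtain $Y=Y_1\oplus\dots\oplus Y_n$, where each $Y_i$ is isomorphic to a direct summand of $P$. We argue by induction on $n$, the case $n=0$ being trivial.

By Lemma \ref{l:existence}, the compression of $a$ to $Y_1$ has a bordering, of type $(K_1,C_1)$ say. Then $Y_1\oplus K_1\cong Y_1\oplus C_1$, and so $P\oplus K_1\cong P\oplus C_1$. By induction, the endomorphism $s$ of $Y_2\oplus\dots\oplus Y_n$ given by Lemma \ref{l:schur} has a bordering of type $(K',C')$ with $P\oplus K'\cong P\oplus C'$. Hence $a$ has a bordering of type $(K_1\oplus K',C_1\oplus C')$. Using the same copy of $P$ twice, we get
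\[
P\oplus K_1\oplus K'\cong P\oplus C_1\oplus K'\cong P\oplus C_1\oplus C'.\qedhere
\]
\end{proof}

\section{Doubling summands. A criterion for cleanness}

\begin{definition}
Let $a$ be an element of a ring $S$. An idempotent $p\in S$ is doubling for $a$ if there exists $r\in S$ with $rp=0$ and $rap=p$.
\end{definition}

This notion is preserved by ring homomorphisms. If $S=\End(M)$ and $P=pM$, then $p$ is doubling for $a$ if and only if
\[
P\oplus P\longrightarrow M,\qquad (x,y)\longmapsto x+ay,
\]
is a split monomorphism. Indeed, $r$ gives the left inverse $m\mapsto(p(m-aprm),prm)$, and the second component of any left inverse gives an $r$. In this case we call $P$ a \emph{doubling summand} for $a$. Thus $aP\cong P$, and $P\oplus aP$ is a direct summand of $M$.

\begin{lemma}\label{l:extension}
Let $P$ be a doubling summand for $a\in\End(M)$. Write $M=P\oplus aP\oplus N$ and let $b$ be the compression of $a$ to $N$.
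\begin{enumerate}
\item If $P'\leq N$ is a doubling summand for $b$, then $P\oplus P'$ is a doubling summand for $a$.
\item If $b$ has a bordering of type $(K,C)$, then $a$ has a bordering of type $(P\oplus K,P\oplus C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $W=P\oplus aP$.

(1) The morphism $(P\oplus P)\oplus(P'\oplus P')\to W\oplus N$ in question is block triangular. Its first diagonal block is an isomorphism and the second is a split monomorphism.

(2) Identify $aP$ with $P$ by means of $a$. The compression of $a$ to $W$ then has the form $\left(\begin{smallmatrix}0&\beta\\1&\delta\end{smallmatrix}\right)$. Let $e$ be the projection of $W$ onto the first summand, $\iota$ the inclusion of the first summand and $\rho$ the projection onto the second. The matrix
\[
\mathcal B=\begin{pmatrix}-1&\beta&1\\1&\delta&0\\0&1&0\end{pmatrix}
\]
is invertible, so we have a bordering of type $(P,P)$. In the notation of Lemma \ref{l:schur}, $G(w_1,w_2)=(w_2,0)$, so that $G(W)\leq P$. As $aP\leq W$, we get $a_{21}G=0$. Hence $s=b$, and Lemma \ref{l:schur} applies.
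\end{proof}

\begin{theorem}\label{t:criterion}
Let $P$ be a doubling summand for $a\in\End(M)$, and suppose that
\[
M=P\oplus aP\oplus N_0\oplus Y\qquad\text{with } Y\in\add P.
\]
If the compression of $a$ to $N_0$ is clean, then $a$ is clean.
\end{theorem}

\begin{proof}
Let $b$ be the compression of $a$ to $N_0\oplus Y$. Its compression to $N_0$ has a bordering of type $(0,0)$. By Lemma \ref{l:schur} and Proposition \ref{p:recycling}, $b$ has a bordering of type $(K,C)$ with $P\oplus K\cong P\oplus C$. By Lemma \ref{l:extension}, $a$ has a bordering of type $(P\oplus K,P\oplus C)$, and so it is clean by Lemma \ref{l:balanced}.
\end{proof}

We now study the supply of doubling idempotents. Everything rests on the following observation, valid for an element $b$ and an idempotent $f$ of any ring $S$:
\begin{equation}\label{e:observation}
\text{every idempotent $q\in fS(1-f)bf$ is doubling for $b$.}
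\end{equation}
Indeed, write $q=y(1-f)bf$ and note that $q=fq$. Then $r=qy(1-f)$ satisfies $rq=0$ and $rbq=q^3=q$.

\begin{lemma}\label{l:nodoubling}
Let $b$ be an element of an exchange ring $S$ for which no non-zero idempotent is doubling. Then $b+J(S)$ commutes with every idempotent of $S/J(S)$, and $b$ is clean.
\end{lemma}

\begin{proof}
Let $f\in S$ be idempotent. If $(1-f)bf\notin J(S)$, then $S(1-f)bf$ contains a non-zero idempotent $g$ by (E3). Since $gf=g$, the element $fg$ is idempotent, and it is non-zero because $g(fg)=g$. This contradicts \eqref{e:observation}. So $(1-f)bf\in J(S)$ and, replacing $f$ by $1-f$, also $fb(1-f)\in J(S)$. The first assertion follows by (E2).

Choose now an idempotent $f\in Sb$ with $1-f\in S(1-b)$, and compute modulo $J(S)$. As $f$ commutes with $b$, there is an $r\in fSf$ with $rb=f$. Then $br$ is an idempotent of $fSf$. It commutes with $b$, so
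\[
br=(rb)(br)=r(br)b=f.
\]
Thus $bf$ is invertible in $fSf$. In the same way, $(1-b)(1-f)$ is invertible in $(1-f)S(1-f)$. Therefore $b-(1-f)=bf-(1-b)(1-f)$ is a unit modulo $J(S)$, and hence a unit of $S$.
\end{proof}

\begin{lemma}\label{l:lifting}
Let $H$ be an ideal of an exchange ring $S$ and $b\in S$. Every idempotent of $S/H$ which is doubling for $b+H$ lifts to an idempotent which is doubling for $b$.
\end{lemma}

\begin{proof}
Lift the given idempotent to an idempotent $f\in S$, and take $r\in S$ with $rf\in H$ and $rbf-f\in H$. Then $z=fr(1-f)bf$ is an element of the exchange ring $fSf$ with $f-z\in H$. Choose an idempotent $q\in (fSf)z$ with $f-q\in(fSf)(f-z)$. Then $q+H=f+H$, and $q$ is doubling for $b$ by \eqref{e:observation}.
\end{proof}

\begin{proposition}\label{p:ideal}
Let $a\in R$. The ideals $RpR$, where $p$ is doubling for $a$, form an upwards directed family, so their union $I(a)$ is an ideal. If $H$ is an ideal containing $I(a)$, then no non-zero idempotent of $R/H$ is doubling for $a+H$.
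\end{proposition}

\begin{proof}
Let $p$ and $p_1$ be doubling for $a$, and set $H_0=RpR$. Write $pR\oplus apR=wR$ with $w$ idempotent. As $wR\cong(pR)^2$, we have $w\in H_0$. Set $g=1-w$. The natural map $gRg\to R/H_0$ is a surjective ring homomorphism, and it sends the compression $b=gag$ to $a+H_0$. By Lemma \ref{l:lifting}, there is an idempotent $q\in gRg$ which is doubling for $b$ and satisfies $q-p_1\in H_0$. By Lemma \ref{l:extension}(1), $pR\oplus qR=p_2R$ for an idempotent $p_2$ which is doubling for $a$. The ideal $Rp_2R$ contains $p$ and $q$, and therefore $p_1$.

The last assertion is immediate from Lemma \ref{l:lifting}.
\end{proof}

\section{Clean elements in exchange rings}

\begin{lemma}\label{l:scalar}
Let $R$ be an exchange ring, $a\in R$ and $\m$ a maximal ideal containing $I(a)$. Then $a$ is scalar modulo $\m$.
\end{lemma}

\begin{proof}
The ring $S=R/\m$ is a simple exchange ring, so $J(S)=0$. By Proposition \ref{p:ideal} and Lemma \ref{l:nodoubling}, $a+\m$ commutes with every idempotent of $S$. If $0$ and $1$ are the only idempotents, then $S$ is a division ring by (E3).

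Otherwise, take an idempotent $f\neq0,1$. As $f+fx(1-f)$ and $f+(1-f)xf$ are idempotent for every $x\in S$, the subring generated by the idempotents contains $fS(1-f)$ and $(1-f)Sf$. By simplicity, it also contains $fSf=fS(1-f)Sf$ and $(1-f)S(1-f)=(1-f)SfS(1-f)$. So this subring is $S$, and $a+\m$ is central.
\end{proof}

\begin{theorem}\label{t:main}
Let $R$ be an exchange ring. If $a\in R$ is not scalar modulo any maximal ideal, then $a$ is clean.
\end{theorem}

\begin{proof}
By Lemma \ref{l:scalar}, $I(a)=R$. So there is an idempotent $p$, doubling for $a$, with $RpR=R$. Then $P=pR$ is a generator, and any complement $Y$ of $P\oplus aP$ in $R$ belongs to $\add P$. Apply Theorem \ref{t:criterion} with $N_0=0$.
\end{proof}

\begin{corollary}\label{c:simple}
Every simple exchange ring is clean. In particular, every simple von Neumann regular ring is clean.
\end{corollary}

\begin{proof}
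An element of a simple ring which is scalar modulo the zero ideal is zero or a unit, and so it is clean. All the other elements are clean by Theorem \ref{t:main}.
\end{proof}

\begin{corollary}
Let $R$ be an exchange ring and $n\geq2$. Every matrix in $M_n(R)$ whose off-diagonal entries generate $R$ as a two-sided ideal is clean.
\end{corollary}

\begin{proof}
The simple factors of $M_n(R)$ are the rings $M_n(R/\m)$. They are not division rings, and their central elements are diagonal.
\end{proof}

For regular algebras, the algebraic scalars cause no difficulty either.

\begin{theorem}\label{t:regular}
Let $R$ be a von Neumann regular algebra over a field $k$, and let $a\in R$ be an element which is not clean. Then there is a maximal ideal $\m$ such that $a$ is scalar modulo $\m$ and $a+\m$ is transcendental over $k$.
\end{theorem}

\begin{proof}
We claim that $\varphi(a)\notin I(a)$ for every non-zero $\varphi\in k[X]$. Suppose instead that $\varphi(a)\in RpR$ with $p$ doubling for $a$, and set $P=pR$. As in the proof of Proposition \ref{p:ideal}, write $R=P\oplus aP\oplus gR$ with $g$ idempotent, $(1-g)R=P\oplus aP$ and $1-g\in RpR$. Let $b=gag$. Then $\varphi(b)$, computed in $gRg=\End(gR)$, belongs to $RpR$.

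By regularity, $gR=N_0\oplus Y$, where $N_0=\Ker\varphi(b)$ and $Y\cong\varphi(b)R$. The right ideal $\varphi(b)R$ is generated by an idempotent of $RpR$, so $Y\in\add P$. Since $bN_0\leq N_0$, the compression of $a$ to $N_0$ is the restriction of $b$, which is annihilated by $\varphi$. It generates a finite-dimensional commutative algebra, that is, a finite product of local rings, and so it is clean. Then $a$ is clean by Theorem \ref{t:criterion}. This contradiction proves the claim.

Set $S=R/I(a)$ and $\bar a=a+I(a)$. By Proposition \ref{p:ideal} and Lemma \ref{l:nodoubling}, $\bar a$ commutes with all the idempotents of $S$. For $\varphi\neq0$, write $\varphi(\bar a)S=zS$ with $z=z_\varphi$ a non-zero idempotent. This right ideal is stable under left multiplication by idempotents. Using the idempotents $z+(1-z)yz$, we get $(1-z)Sz=0$. As $S$ is semiprime, $z$ is central.

It follows that $z_\varphi z_\psi=z_{\varphi\psi}\neq0$. So the elements $1-z_\varphi$ generate a proper ideal of $S$, contained in $\m/I(a)$ for some maximal ideal $\m$ of $R$. No $z_\varphi$ lies in $\m/I(a)$, and hence no $\varphi(a)$ lies in $\m$. Finally, $a$ is scalar modulo $\m$ by Lemma \ref{l:scalar}.
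\end{proof}

The scalar elements must be excluded, even in rings having no division ring as a factor. This is seen by the usual index computation in Bergman's ring.

\begin{example}
Let $L=k[[x]]$. Let $T$ be the ring of those $k$-linear endomorphisms of $L$ which agree, on some $x^mL$, with multiplication by an element of $k((x))$. It is a regular ring with a natural surjection onto $k((x))$ \cite[Example 1]{Handelman}. If $t\in T$ has image $x^{-1}$, then $tI_n$ is not clean in $M_n(T)$ for any $n\geq1$.
\end{example}

\begin{proof}
Let $e\in M_n(T)$ be idempotent, with image of rank $r$ in $M_n(k((x)))$. The image $g$ of $tI_n-e$ has determinant $(x^{-1}-1)^rx^{r-n}$, of order $-n$. Since $tI_n-e$ agrees with $g$ on some $x^mL^n$, it is a Fredholm operator on $L^n$ of index $-\operatorname{ord}\det g=n$. So it is not invertible.
\end{proof}

\section{Strongly exchange rings. Cleanness and continuity}

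We recall the definitions of \cite{CG} in their left-handed form, which suits our conventions. A \emph{left coprime pair} $\pair{x,y}$ in a ring $R$ is a pair of left ideals $Rx$, $Ry$ whose sum is $R$. These pairs are ordered by inclusion of both components. The minimal ones are the pairs $\pair{g,1-g}$ with $g$ idempotent \cite[Proposition 2.4]{CG}.

A well ordered descending chain $\{\pair{x_\alpha,y_\alpha}\mid\alpha<\kappa\}$ is \emph{compatible} if its generators can be chosen so that $x_\beta=r_{\alpha\beta}x_\alpha$ and $r_{\alpha\beta}=r_{\gamma\beta}r_{\alpha\gamma}$ for $\alpha<\gamma<\beta$, with suitable $r_{\alpha\beta}\in R$, and likewise for the $y_\alpha$. The ring is \emph{left strongly exchange} if each compatible descending chain has a lower bound which is a minimal pair. It is \emph{right strongly exchange} if its opposite ring is left strongly exchange.

The chain with the single term $\pair{a,1-a}$ shows that these rings are exchange rings. The compatibility condition holds for a family of idempotents (take $r_{\alpha\beta}=x_\beta$) and for a constant family (take $r_{\alpha\beta}=1$). These are the only cases that we need.

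\begin{lemma}\label{l:zorn}
Let $R$ be left strongly exchange and $a\in R$. Then $R_R$ has a maximal doubling summand for $a$.
\end{lemma}

\begin{proof}
By Zorn's lemma, it suffices to find an upper bound for each non-empty well ordered ascending chain of doubling summands $e_\alpha R$, where the $e_\alpha$ are idempotent. Write $ae_\alpha R=f_\alpha R$ with $f_\alpha$ idempotent. Since $e_\alpha R\oplus f_\alpha R$ is a direct summand, some $x\in R$ satisfies $xe_\alpha=0$ and $(1-x)f_\alpha=0$. So the pairs $\pair{1-e_\alpha,1-f_\alpha}$ are left coprime, and they form a compatible descending chain. A minimal lower bound gives an idempotent $g$ such that
\[
ge_\alpha=0\quad\text{and}\quad gae_\alpha=ae_\alpha\qquad\text{for all }\alpha.
\]

Set $y=ga(1-g)$, so that $ye_\alpha=ae_\alpha$. Choose $r_\alpha$ with $r_\alpha ae_\alpha=e_\alpha$. Then $1-r_\alpha y\in R(1-e_\alpha)$, and so the pairs $\pair{1-e_\alpha,y}$ form a second compatible descending chain of left coprime pairs. A minimal lower bound gives an idempotent $h=ty$, for some $t\in R$, with $he_\alpha=e_\alpha$ for all $\alpha$.

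As $hg=0$, the element $e=(1-g)h$ is idempotent. It satisfies $ee_\alpha=e_\alpha$, so $e_\alpha R\leq eR$. Finally, for $r=etg$ we have $re=0$ and $rae=etyh=eh=e$. Hence $eR$ is a doubling summand.
\end{proof}

\begin{theorem}\label{t:strongly}
Every right or left strongly exchange ring is clean.
\end{theorem}

\begin{proof}
Passing to the opposite ring if necessary, we may assume that $R$ is left strongly exchange. Let $a\in R$, take a maximal doubling summand $P$ for $a$, and write $R=P\oplus aP\oplus N$. By Lemma \ref{l:extension}(1), the compression of $a$ to $N$ has no non-zero doubling summand. So it is clean by Lemma \ref{l:nodoubling}. Apply Theorem \ref{t:criterion} with $N_0=N$ and $Y=0$.
\end{proof}

In \cite{CG}, cleanness was obtained under a stronger hypothesis by showing that $R/J(R)$ is left continuous. Our next result shows that this route is not available in general. It exploits the fact that the two components of a chain of pairs are indexed by the same ordinal. A related phenomenon for ordered fields appears in \cite{Shelah}. The facts on Boolean algebras that we use can be found in \cite{Koppelberg}.

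\begin{theorem}\label{t:boolean}
There exists a strongly exchange Boolean ring which is not continuous. In particular, a right strongly exchange ring need not be left continuous modulo its Jacobson radical.
\end{theorem}

\begin{proof}
Choose a free Boolean algebra mapping onto the power set $\mathcal P(\omega_1)$, and let $A$ be its completion. By Sikorski's extension theorem, the surjection extends to a homomorphism $\chi:A\to\mathcal P(\omega_1)$. Free Boolean algebras and their completions have no uncountable disjoint families. Hence every ascending chain in $A$ indexed by an ordinal of uncountable cofinality is eventually constant. Consider the subalgebra
\[
B=\{(x,X)\in A\times\mathcal P(\omega_1)\mid \chi(x)\mathbin{\triangle}X\text{ is countable}\}.
\]

We first prove that $B$ is strongly exchange. Taking complements in a descending chain of coprime pairs, we get ascending chains $u_\alpha=(x_\alpha,X_\alpha)$ and $v_\alpha=(y_\alpha,Y_\alpha)$, for $\alpha<\kappa$, with $u_\alpha\wedge v_\beta=0$ for all $\alpha,\beta$. We must find $w\in B$ with $u_\alpha\leq w$ and $v_\alpha\wedge w=0$ for all $\alpha$. Set $x=\bigvee x_\alpha$, $y=\bigvee y_\alpha$, $X=\bigcup X_\alpha$ and $Y=\bigcup Y_\alpha$. Then $x\wedge y=0$ and $X\cap Y=\emptyset$.

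Suppose that $\kappa$ has a countable cofinal subset. Each of the sets $X_\alpha\setminus\chi(x)$ and $Y_\alpha\cap\chi(x)$ is countable, and hence so are $X\setminus\chi(x)$ and $Y\cap\chi(x)$. Therefore $w=(x,(\chi(x)\cup X)\setminus Y)$ belongs to $B$, and it has the required properties.

Suppose now that $\kappa$ has uncountable cofinality. Then $x=x_\alpha$ and $y=y_\alpha$ for some $\alpha$, so $\chi(x)\setminus X$ and $\chi(y)\cap X$ are countable. Choose $z\in A$ with $\chi(z)=X$. Then $w=((z\vee x)\wedge\neg y,X)$ belongs to $B$ and has the required properties.

Finally, suppose that $B$ is continuous. The ideal generated by the elements $(0,\{\xi\})$, for $\xi<\omega_1$, is then essential in $eB$ for some $e$. This $e$ is their least upper bound: if $u$ is any upper bound, then $e(1-u)B$ meets the ideal in zero, so $e\leq u$. Necessarily $e=(x,\omega_1)$ with $\chi(x)$ cocountable. Take $\xi\in\chi(x)$ and $z\leq x$ with $\chi(z)=\{\xi\}$. Then $(x\wedge\neg z,\omega_1)\in B$ is a strictly smaller upper bound, a contradiction.
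\end{proof}

For directed systems the answer is positive, and no compatibility condition is needed. Recall that a module $M$ is \emph{continuous} if every submodule is essential in a direct summand, and every submodule isomorphic to a direct summand is a direct summand. In such a module, any two submodules $K$, $L$ with $K\cap L=0$ are \emph{separated}: some idempotent endomorphism is zero on $K$ and the identity on $L$ \cite[Theorem 2.8]{MM}.

\begin{proposition}\label{p:systems}
Let $M$ be a continuous module over any ring and $S=\End(M)$. Every downwards directed set of left coprime pairs of $S$ has a lower bound which is a minimal pair.
\end{proposition}

\begin{proof}
Let $\{\pair{x_i,y_i}\}$ be the set. The directed unions $K=\bigcup\Ker x_i$ and $L=\bigcup\Ker y_i$ satisfy $K\cap L=0$. Choose an idempotent $e$ with $K\leq(1-e)M$ and $L\leq eM$. By symmetry, it is enough to show that $e\in Sx$ for $x=x_i$.

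Since $\Ker x\leq(1-e)M$, the map $x$ is injective on $eM$, and $x(1-e)M\cap xeM=0$. Separating these two submodules, we find $h\in S$ with $hx=xe$. Moreover, $xeM\cong eM$ is a direct summand, so $txe=e$ for some $t\in S$. Therefore $e=thx$.
\end{proof}

Passing to opposite rings, every left continuous ring satisfies the condition on systems of right coprime pairs considered in \cite[Remark 4.4]{CG}. Together with \cite[Theorem 4.9]{CG}, this shows that the condition characterizes the left continuous rings among the von Neumann regular ones. By Theorem \ref{t:boolean}, systems cannot be replaced by chains in this characterization. Note also that Proposition \ref{p:systems} and Theorem \ref{t:strongly} give a new proof of the theorem of \cite{CKLNZ} that continuous modules have clean endomorphism rings.

We have not addressed the question on the full exchange property in \cite[Question 4.14]{CG}. Nor do we have a complete description of the clean elements among those which become scalar in a simple factor. The proof of Theorem \ref{t:regular} uses regularity to split off the part on which $a$ is algebraic, and this leaves the following problem.

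\begin{question}
Let $R$ be an exchange algebra over a field. Is $a\in R$ clean whenever it is algebraic modulo $I(a)$?
\end{question}

\end{document}
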